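# Sharp gradient comparison under a Ricci lower bound for arbitrary nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar, González-Ibáñez and Marín compare the gradient of a Dirichlet solution of $\Delta u+f(u)=0$, on a manifold with $\mathrm{Ric}\ge (n-1)k$, with the gradient of a radial model. They assume that $f$ is admissible and that $f'\ge nk$. We prove a sharp and rigid comparison with a canonical model for every locally Lipschitz $f$, on domains that need be neither bounded nor smooth. For positive $f$ we determine exactly which other models can be used. The answer shows that $f'\ge nk$ is neither necessary nor sufficient for comparison with every model of equal or larger boundary slope. For $k=0$, $n\ge3$ and $f(u)=(1+u)^p$, that stronger property holds if and only if $p\le\frac{n+2}{n-2}$.

## 1. Introduction

Let $(\mathcal M^n,g)$, $n\ge2$, be complete and connected, with $\mathrm{Ric}\ge(n-1)k\,g$. Let $f$ be locally Lipschitz. We study
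$$\Delta u+f(u)=0,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

### 1.1 Previous results

Agostiniani, Borghini and Mazzieri [ABM] bounded the gradient of a planar torsion function by that of a radial solution, selected by the maximum and the boundary slope. This was extended to $\mathbb R^n$ in [ABBM], and to certain nonlinearities on $\mathbb S^2$ in [EM1, EM2].

The most general statement of this kind is [EGM, Theorem A]. It assumes that:

* $\Omega$ is bounded and $C^2$;
* $f\in C^1$ is *$k$-admissible*, meaning that the radial solutions decrease to zero at a finite radius, which forces $f>0$;
* $f'\ge nk$.

It asserts that every radial model with the same maximum and at least the same boundary slope dominates $|\nabla u|$. The authors raise the question of the optimal assumptions on $f$, and note that their argument misses the torsion and Allen–Cahn equations on spheres. They also leave open whether a model with exactly the same boundary slope always exists.

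There are related results in other settings. Kröger [K] and Bakry–Qian [BQ] proved gradient comparison for eigenfunctions. Andrews and Xiong [AX] treat general equations using flat or strictly log-convex warped models. For other models, on closed manifolds, they assume that a family of barriers with nowhere vanishing slope is given [AX, §5]. Ruiz, Sicbaldi and Wu [RSW] prove a Modica-type estimate for overdetermined problems in $\mathbb R^n$. Sun [S] compares entire solutions with a hyperbolic radial profile, for a class of subcritical $f$.

### 1.2 Setting

A *configuration* consists of the following data.

* A connected open set $\Omega\subset\mathcal M$, and a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of (1) that attains its supremum $M$. We write $\mathrm{Max}=\{u=M\}$.
* A component $\mathcal U$ of $\Omega\setminus\mathrm{Max}$ with $\inf_{\mathcal U}u=0$ and finite *boundary slope*
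$$\alpha=\sup_{y\in\partial\Omega\cap\overline{\mathcal U}}\ \limsup_{\mathcal U\ni x\to y}|\nabla u(x)|\qquad(\sup\emptyset=0).$$

In the setting of [EGM], every component of $\Omega\setminus\mathrm{Max}$ qualifies. In any configuration, $\overline{\mathcal U}$ meets $\mathrm{Max}$, and $u(\mathcal U)=(0,M)$. The strong maximum principle gives $f(M)>0$.

Let $s_k''+ks_k=0$ with $s_k(0)=0$, $s_k'(0)=1$. For $h\in(-\infty,\infty]$ put
$$\rho_h=s_k'+h\,s_k\ \ (h\in\mathbb R),\qquad \rho_\infty=s_k,\qquad H_h=\rho_h'/\rho_h .$$
The *model with parameter $h$* is the solution of
$$U_h''+(n-1)H_hU_h'+f(U_h)=0,\qquad U_h(0)=M,\quad U_h'(0)=0. \tag{2}$$
Let $(0,L_h)$ be the largest interval on which $\rho_h$, $U_h$ and $v_h:=-U_h'$ are positive. Let $m_h=\lim_{r\uparrow L_h}U_h(r)$.

Define $V_h$ on $(m_h,M]$ by $V_h(U_h(r))=v_h(r)$. By Lemma 5 below, either $m_h=0$ and $V_h$ has a positive limit at $0$, or $V_h(t)\to0$ as $t\downarrow m_h$. In the second case put $V_h=0$ on $[0,m_h]$. Thus $V_h\in C[0,M]$. The boundary slope of the model is
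$$\tau(h)=V_h(0).$$

The two model pairs of [EGM] with core radius $R>0$ correspond to $h=\pm s_k'(R)/s_k(R)$, and their centered pair corresponds to $h=\infty$. For $k\le0$ we have added the parameters $|h|\le\sqrt{-k}$. A *comparison pair* in [EGM] is a model with $\tau(h)\ge\alpha$, and an *associated pair* is one with $\tau(h)=\alpha$. Their conclusion reads
$$|\nabla u|\le V_h(u)\quad\text{in }\mathcal U. \tag{3}$$

### 1.3 Results

**Theorem 1.** *Let $f$ be any locally Lipschitz function. Given a configuration, set*
$$h_*=\inf\{h\in\mathbb R:\ \tau(h)\le\alpha\}\qquad(\inf\emptyset=\infty).$$

*(a) We have $h_*>-\infty$, $m_{h_*}=0$ and $\tau(h_*)=\alpha$.*

*(b) The estimate (3) holds for every $h\le h_*$.*

*(c) Suppose that equality holds in (3) at one point, for some $h\le h_*$. Then $h=h_*$, $\mathcal U$ is isometric to a warped product $\big((0,L_h)\times F,\ dr^2+\rho_h^2g_F\big)$, and $u=U_h(r)$.*

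*(d) If $h_*=\infty$, then $\Omega$ is isometric to a geodesic ball of radius $L_\infty\le\infty$ in the space form $\mathbb M^n(k)$, and $u=U_\infty(r)$.*

So no admissibility, sign condition or derivative bound is needed, and an associated model always exists in the enlarged family.

Now fix $n,k,f,M$. Call $h$ *valid* if (3) holds for every configuration with maximum $M$ and $\alpha\le\tau(h)$.

**Theorem 2.** *Let $f>0$ on $(0,M]$. Then $h\in(-\infty,\infty]$ is valid if and only if*
$$\tau(h')>\tau(h)\quad\text{for all }h'<h. \tag{4}$$
*Moreover, $V_{h_*}$ is the smallest gradient bound that is a function of $u$ and depends only on $n,k,f,M,\alpha$.*

**Theorem 3.** *Let $f\in C^1[0,M]$ be positive on $(0,M]$, and let $\tau(h)>0$. Then $h$ is valid in each of the following cases:*

*(i) $h\le\sqrt{\max(-k,0)}$;*

*(ii) $tf'(t)\le f(t)$ on $(0,M]$;*

*(iii) $f\in C^2(0,M]$ and $(n+2)ff''\le(f'-nk)\big(4f'+n(n-2)k\big)$ on $(0,M]$.*

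Case (ii) covers, for all $n$ and $k$, the torsion equation, $f=\lambda t+\beta$ with $\beta\ge0$, and the Allen–Cahn terms $f=t-t^p$, $p>1$. For $k=0$ and $n\ge3$, case (iii) says that $f^{(n-2)/(n+2)}$ is concave. In cases (ii) and (iii), if $\tau(\infty)>0$, Theorem 1 gives the sharp bound $\alpha\ge\tau(\infty)$, with equality only for the ball.

**Theorem 4.** *Let $k=0$.*

*(a) Let $n\ge3$ and $f=(1+t)^p$, $p\ge0$. Then every $h$ is valid for every $M$ if and only if $p\le\frac{n+2}{n-2}$. For each larger $p$, there is a radial solution in a bounded Euclidean annulus whose outer component has $\alpha<\tau(\infty)$ and violates (3) with $h=\infty$.*

*(b) Let $3\le n\le9$ and $f=e^t$. There are a radial solution in a Euclidean ball and an $h\in(0,\infty)$ with $\tau(h)=\alpha$ for which (3) fails.*

The nonlinearities in Theorem 4 are $0$-admissible and satisfy $f'\ge0$. Hence [EGM, Theorem A] does not hold for *every* comparison pair, as it is stated there. Theorem 2 gives the exact restriction needed. The error is located at the end of Section 6.

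**Borrowed ideas.** The function $U_h^{-1}\circ u$ is the pseudo-radial function of [ABM, EGM]. Deforming a gradient barrier through a family of models is an idea from [AX, §5]. We construct a suitable family for every $f$, follow it to a limit whose slope vanishes at the maximum, and identify that limit. Condition (ii) appears in [EM2, EGM] as a criterion for monotonicity of boundary slopes. The weight used in case (iii) comes from [EGM, Appendix B].

## 2. The models

Only the values of $f$ on $[0,M]$ matter. In Sections 2–4 we take $f$ constant on $(-\infty,0]$ and on $[M,\infty)$, with $f(M)>0$. We often drop the index $h$.

Let $\omega\le\infty$ be the first positive zero of $\rho$. Equation (2) is equivalent to
$$U(r)=M-\int_0^rv,\qquad \Phi(r):=\rho^{n-1}v=\int_0^r\rho^{n-1}f(U). \tag{5}$$
This Volterra system has a unique solution on $[0,\omega)$, also when $h=\infty$. We have
$$v'=f(U)-(n-1)Hv,\qquad H'=-k-H^2 .$$
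For finite $h$, moreover, $k+H^2=\kappa/\rho^2$, where $\kappa=k+h^2$.

On $(m_h,M)$ we have $-V'=f/V-(n-1)H$. Multiply by $2V$ and integrate. As $t\uparrow M$, this gives
$$V_h(t)^2=2\int_t^Mf-\Big(\tfrac43(n-1)\sqrt{2f(M)}\,h+o(1)\Big)(M-t)^{3/2}\qquad(h\in\mathbb R). \tag{6}$$
Since $U_\infty''(0)=-f(M)/n$, we also have
$$V_\infty(t)^2\sim\tfrac2n f(M)(M-t). \tag{7}$$

**Lemma 5.** *Either $L<\omega$ and $U(L)=0<v(L)$, or $v(r)\to0$ as $r\uparrow L$. If $f>0$ on $(0,M]$, the second alternative forces $L=\infty$, $m_h=0$ and $f(0)=0$.*

*Proof.* The first assertion is clear if $L<\omega$.

Suppose $L=\omega<\infty$. Then $\Phi$ has a limit at $L$. The limit is zero, because $v$ is integrable near $L$ and $\rho^{1-n}$ is not. Hence $\Phi=O(\rho^n)$ and $v\to0$.

Suppose $L=\infty$. Then $H$ is bounded on $[1,\infty)$, so $|v'|\le C(1+v)$ there. Thus $\log(1+v)$ is Lipschitz and integrable, and $v\to0$.

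If $f>0$ on $(0,M]$, then $\Phi$ is increasing, so $v\to0$ requires $L=\infty$. In that case $v'\to f(m_h)$. Hence $f(m_h)=0$ and $m_h=0$. ∎

For $\varepsilon\in[0,1]$, let $U_{h,\varepsilon}$ and $V_{h,\varepsilon}$ be the models obtained by replacing $(k,M)$ with $(k-\varepsilon,M+\varepsilon)$.

**Lemma 6.** *(a) The set where $V_{h,\varepsilon}(t)>0$ is open in $(-\infty,\infty]\times[0,1]\times[0,M]$, and $(h,\varepsilon,t)\mapsto V_{h,\varepsilon}(t)$ is continuous on it.*

*(b) For each $\delta>0$, $V_{h,\varepsilon}(t)\to\infty$ as $h\to-\infty$, uniformly for $\varepsilon\in[0,1]$ and $0\le t\le M+\varepsilon-\delta$.*

*Proof.* (a) Suppose $V_{h,\varepsilon}(t)>0$. There is $r_1<\omega$ with $v>0$ on $(0,r_1]$ and $U(r_1)<t$.

Let the parameters tend to $(h,\varepsilon)$. The corresponding functions $H$ converge locally uniformly on $(0,r_1]$. They are uniformly bounded below there, because $H$ is increasing in $h$. So the kernels $(\rho(s)/\rho(r))^{n-1}$, $0<s\le r\le r_1$, are uniformly bounded, and they converge uniformly where $s$ is bounded away from $0$.

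By (5) and Gronwall's inequality, the solutions converge in $C^1[0,r_1]$. Their slopes $v$ are positive on a fixed interval $(0,\eta]$, by (5) and $f(M)>0$. Hence they are eventually positive on $(0,r_1]$. The claim follows.

(b) We may assume $\delta<M$ and $f>0$ on $[M-\delta,\infty)$. Let $h\le-\sqrt{|k|+1}$ and $h^2\delta>\sup|f|$. Then $H$ is nonincreasing, so $H\le h$ and
$$-V'\ge f/V+|h| .$$
As $t$ decreases from $M+\varepsilon$ to $M+\varepsilon-\delta$, the function $V$ increases to at least $|h|\delta$. The right side is positive whenever $V\ge|h|\delta$, so $V$ keeps increasing afterwards. By Lemma 5 the model reaches $t=0$, and $V\ge|h|\delta$ on $[0,M+\varepsilon-\delta]$. ∎

## 3. The sweeping argument

Solutions of $\Delta u+f(u)=0$ lie in $W^{3,p}_{\rm loc}$ for all $p<\infty$. So Bochner's formula holds almost everywhere, and the strong maximum principle [GT, Theorem 9.6] applies to the functions below.

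We use the following form of the Omori–Yau principle.

**Lemma 7.** *Let $G\subset\mathcal M$ be open. Let $y\in C(\overline G)\cap W^{2,p}_{\rm loc}(G)$, $p>n$, be bounded above, with $y>\theta$ in $G$ and $y=\theta$ on $\partial G$. Suppose that, for some $c>0$, $\Delta y\ge c$ a.e. on $\{|\nabla y|<c\}$. Then $G$ is empty.*

*Proof.* A complete manifold with Ricci curvature bounded below carries a smooth proper function $\chi\ge0$ with $|\nabla\chi|$ and $|\Delta\chi|$ bounded [SY, Chapter I, Theorem 4.2].

Suppose $G\neq\emptyset$. For small $\eta>0$, the function $y-\eta\chi$ attains its maximum over $\overline G$. This maximum exceeds $\theta$, so it is attained in $G$. Near the maximum point $|\nabla y|<c$, and hence $\Delta(y-\eta\chi)\ge c/2$ a.e. This is impossible. ∎

Next, let $U$ be a model for a curvature parameter $k'\le k$. Where it is defined, put
$$\Psi=U^{-1}\circ u,\qquad w=|\nabla\Psi|^2=\frac{|\nabla u|^2}{V(u)^2},\qquad q=\frac{f(U)}{v}.$$
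Functions of $r$ are evaluated at $\Psi$. From $U''w+U'\Delta\Psi=-f(u)$ we get
$$\Delta\Psi=(n-1)Hw+q\,(1-w). \tag{8}$$

**Lemma 8.** *Suppose that $\Psi$ takes values in a compact interval $J$ on which $\rho,v>0$. Put $e=\nabla\Psi/|\nabla\Psi|$ and $T=\nabla^2\Psi-H(g-e\otimes e)$. Then, a.e. on $\{\frac12<w\le1\}$,*
$$\tfrac12\Delta w\ \ge\ |T|^2+(n-1)(k-k')\,w-C\big(1-w+|\nabla w|\big), \tag{9}$$
*where $C$ depends only on the model and on $J$.*

*Proof.* Write $\approx$ for equality up to an error bounded by $C(1-w+|\nabla w|)$. We have $\nabla^2\Psi(e,e)=\partial_ew/(2\sqrt w)\approx0$. By (8), $\Delta\Psi\approx(n-1)H$. Therefore
$$|\nabla^2\Psi|^2=|T|^2+2H\big(\Delta\Psi-\nabla^2\Psi(e,e)\big)-(n-1)H^2\approx|T|^2+(n-1)H^2 .$$
Since $q$ is Lipschitz on $J$, differentiating (8) gives
$$\langle\nabla\Psi,\nabla\Delta\Psi\rangle\approx(n-1)H'\approx-(n-1)(k'w+H^2).$$
Add these two relations and use Bochner's formula, with $\mathrm{Ric}(\nabla\Psi,\nabla\Psi)\ge(n-1)kw$. ∎

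The derivative $f'$ enters this computation only through the coefficient of $1-w$. We use (9) only when $\sup w=1$, so the sign of that coefficient plays no role.

**Proposition 9.** *Let $D\subset\mathcal M$ be open. Let $u\in C^2(D)$ solve $\Delta u+f(u)=0$, with $0<u<M$ and $f(M)>0$. Let $0\le\alpha<\infty$. Suppose that at each point of $\partial D$, either $|\nabla u|\to0$, or $u\to0$ and $\limsup|\nabla u|\le\alpha$.*

*If $h_1\in\mathbb R$ and $\tau(h)>\alpha$ for all $h\le h_1$, then $|\nabla u|\le V_{h_1}(u)$ in $D$.*

*Proof.* **Step 1: $|\nabla u|$ is bounded.** Put $z=\log(1+u)$, $Q=|\nabla z|^2$ and $\tilde f=f(u)/(1+u)$. Then $\Delta z=-Q-\tilde f$. Also, $\tilde f$ is bounded and $|\nabla\tilde f|\le C\sqrt Q$. Bochner's formula gives
$$\tfrac12\Delta Q\ge\tfrac1n(Q+\tilde f)^2-\sqrt Q\,|\nabla Q|-CQ .$$
For a large constant $Q_0>\max(1,\alpha^2)$, it follows that $\Delta Q\ge Q^2/n-2\sqrt Q|\nabla Q|$ on $G=\{Q>Q_0\}$. The boundary assumption gives $\overline G\subset D$. On $G$, the negative function $y=-Q^{-1/2}$ satisfies
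$$\Delta y\ge\sqrt Q\,\Big(\frac1{2n}-2|\nabla y|-3|\nabla y|^2\Big).$$
By Lemma 7, $G$ is empty.

**Step 2: sweeping.** By Lemma 6 and compactness, for all small $\varepsilon>0$ we have $V_{h,\varepsilon}(0)>\alpha$ for every $h\le h_1$. Fix such an $\varepsilon$. Then $V_{h,\varepsilon}(t)$ is positive and continuous on $(-\infty,h_1]\times[0,M]$. By Step 1,
$$S(h)=\sup_D\frac{|\nabla u|^2}{V_{h,\varepsilon}(u)^2}$$
is finite and continuous for $h\le h_1$. By Lemma 6(b) with $\delta=\varepsilon$, $S(h)\to0$ as $h\to-\infty$.

Suppose $S(h)=1$ for some $h\le h_1$. Form $w$ with the model $U_{h,\varepsilon}$, so that $\sup w=1$. Choose $\theta<1$ larger than both $\frac12$ and $\alpha^2/V_{h,\varepsilon}(0)^2$. Then $G=\{w>\theta\}$ is nonempty and $\overline G\subset D$.

Apply Lemma 8 with $k'=k-\varepsilon$ and $J=U_{h,\varepsilon}^{-1}([0,M])$. On $G\cap\{|\nabla w|<c\}$ it gives
$$\Delta w\ge(n-1)\varepsilon-2C(1-\theta+c).$$
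For $\theta$ close to $1$ and $c$ small, this contradicts Lemma 7.

Hence $S(h_1)<1$. Let $\varepsilon\to0$ and use Lemma 6(a). ∎

## 4. Proof of Theorem 1

By Lemma 6, the set $\{h\in\mathbb R:\tau(h)\le\alpha\}$ is closed and bounded below. So $h_*>-\infty$, and $\tau(h_*)\le\alpha$ if $h_*$ is finite.

**The estimate.** Proposition 9 gives (3) for all $h<h_*$. Put $m=m_{h_*}$ and let $h\uparrow h_*$. By Lemma 6(a),
$$|\nabla u|\le V_{h_*}(u)\quad\text{on }\mathcal U\cap\{u>m\}. \tag{10}$$

Suppose $m>0$. Let $G=\mathcal U\cap\{u>m\}$ if $f(m)\ge0$, and $G=\mathcal U\cap\{u<m\}$ otherwise. In both cases $\Delta|u-m|\le C|u-m|$ in $G$.

The set $G$ is a nonempty proper open subset of the connected set $\mathcal U$. So some small geodesic ball in $G$ touches $\partial G$ at a point $x\in\mathcal U$. There $u(x)=m$, and Hopf's lemma gives $\nabla u(x)\ne0$. Thus $x$ is a limit of points where $u>m$. Then (10) gives $|\nabla u(x)|\le V_{h_*}(m)=0$, a contradiction.

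Hence $m=0$, which proves (b). Letting $x\to\partial\Omega$ in (10) gives $\alpha\le\tau(h_*)$. This proves (a) when $h_*$ is finite.

**Rigidity.** Let $h\le h_*$, and form $\Psi$ and $w$ with the model $U_h$. Then $w\le1$. Near any point where $w=1$, Lemma 8 with $k'=k$ gives
$$\Delta(1-w)\le C\big(1-w+|\nabla w|\big).$$
If there is such a point, the strong maximum principle and connectedness give $w\equiv1$. Then (9) forces $T=0$, that is,
$$|\nabla\Psi|=1,\qquad \nabla^2\Psi=H(\Psi)\,(g-d\Psi^2). \tag{11}$$
By (8), $\Psi$ is smooth.

Parametrize a maximal integral curve $\sigma$ of $\nabla\Psi$ so that $\Psi(\sigma(r))=r$. It has unit speed. By completeness, at any finite endpoint of its interval it converges to a point of $\partial\mathcal U$, where $u\in\{0,M\}$. So its interval is $(0,L_h)$. The flow therefore identifies $\mathcal U$ with $(0,L_h)\times F$, where $F$ is a level set of $\Psi$. Equation (11) integrates to $g=dr^2+\rho_h^2g_F$.

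If $L_h<\infty$, then $\sigma(r)$ tends to a point of $\partial\Omega$ as $r\uparrow L_h$, and $|\nabla u|\to\tau(h)$ along it. If $L_h=\infty$, then $\tau(h)=0$. In both cases
$$\tau(h)\le\alpha, \tag{12}$$
so $h=h_*$. This proves (c).

**The case $h_*=\infty$.** Pick $o\in\overline{\mathcal U}\cap\mathrm{Max}$. The form $-\nabla^2u(o)$ is nonnegative and has trace $f(M)$, so its rank $j$ is at least $1$. Choose normal coordinates that diagonalize it, with the nonzero eigenvalues first.

In a suitable neighbourhood $B$ of $o$, the set $\mathrm{Max}$ lies in the $C^1$ submanifold $\Sigma_o=\{\partial_1u=\dots=\partial_ju=0\}$, of codimension $j$. The set $B\setminus\Sigma_o$ has two components if $j=1$, and one if $j\ge2$. At least one of these components meets $\mathcal U$, and so is contained in $\mathcal U$.

If $j=1$, one half of the $x_1$-axis lies in $\mathcal U$ near $o$. Along it, $|\nabla u|^2/(M-u)\to2f(M)$. This contradicts (3) and (7). So $j\ge2$, and $B\setminus\mathrm{Max}\subset\mathcal U$.

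Let $d=\operatorname{dist}(o,\cdot)$. The function $\Psi=U_\infty^{-1}\circ u$ vanishes on $\mathrm{Max}$ and satisfies $|\nabla\Psi|\le1$ on $B\setminus\mathrm{Max}$. Hence $\Psi\le d$ near $o$, that is, $u\ge U_\infty(d)$. Laplacian comparison and $U_\infty'\le0$ give $\Delta\big(U_\infty(d)\big)\ge-f(U_\infty(d))$.

So $\varphi=u-U_\infty(d)\ge0$ satisfies $\Delta\varphi\le C\varphi$ and $\varphi(o)=0$. By the strong maximum principle, $\varphi\equiv0$ near $o$. Equality thus holds in (3) near $o$. Now (c) applies, and (12) completes the proof of (a).

For small $r$, the connected hypersurface $\{\Psi=r\}\subset\mathcal U$ contains the geodesic sphere $\{d=r\}$, so the two coincide. Letting $r\to0$ shows that $(F,g_F)$ is the unit round sphere and that $\overline{\mathcal U}\cap\mathrm{Max}=\{o\}$. Then $\mathcal U\cup\{o\}$ is open and closed in $\Omega$, so it equals $\Omega$. This proves (d). ∎

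## 5. Which models are valid

### Proof of Theorem 2

If (4) holds and $\alpha\le\tau(h)$, then $h\le h_*$. So Theorem 1(b) gives (3).

For the converse, we realize each model $h'\in\mathbb R$ as a configuration. Take a complete totally umbilic hypersurface $\Sigma\subset\mathbb M^n(k)$ with principal curvatures $h'$. In terms of the signed distance $r$ to $\Sigma$, the metric is $dr^2+\rho_{h'}(r)^2g_\Sigma$, and $\rho_{h'}(-r)=\rho_{-h'}(r)$.

On $\Omega=\{-L_{-h'}<r<L_{h'}\}$, put $u=U_{h'}(r)$ for $r\ge0$ and $u=U_{-h'}(-r)$ for $r\le0$. By Lemma 5, $u$ solves (1), and $\mathcal U=\{0<r<L_{h'}\}$ gives a configuration. It satisfies
$$\alpha=\tau(h'),\qquad|\nabla u|=V_{h'}(u).$$
The model $h'=\infty$ is realized in the same way by a ball.

Suppose $h'<h$ and $\tau(h')\le\tau(h)$. By (6) and (7), $V_{h'}>V_h$ just below $M$. So the configuration above shows that $h$ is not valid.

Finally, by Theorem 1(a), the realization of the model $h_*$ has the given $M$ and $\alpha$. It attains the bound $V_{h_*}$ at every level. ∎

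### Proof of Theorem 3

Extend $f$ to a $C^1$ function on $\mathbb R$. For finite $h$, put $Z=\partial_hU$ and
$$\mathcal L=\partial_r^2+(n-1)H\partial_r+f'(U).$$
We have $\partial_hH=\rho^{-2}$ and $H'=-\kappa\rho^{-2}$. Differentiating (2) in $h$ and in $r$ gives
$$\mathcal LZ=(n-1)\rho^{-2}v,\qquad \mathcal Lv=(n-1)\kappa\rho^{-2}v,\qquad Z(0)=Z'(0)=0 .$$
Put
$$I=\rho^{n-1}(Z'v-Zv'),\qquad \zeta=1-\kappa Z/v,\qquad N=\rho^{n-3}v^2 .$$
On $(0,L)$ these satisfy
$$I'=(n-1)N\zeta,\qquad \zeta'=-\frac{\kappa I}{\rho^2N},\qquad I(0)=0,\quad\zeta(0+)=1. \tag{13}$$
Differentiating $V_h(U_h(r))=v_h(r)$ in $h$ gives
$$(\partial_hV_h)(U(r))=-\frac{I(r)}{\rho^{n-1}v}. \tag{14}$$

**Claim.** *In each of the cases (i)–(iii), for finite $h$, we have $I>0$ on $(0,L)$. If $\tau(h)>0$, then also $I(L)>0$.*

The claim implies the theorem, as follows. Each of (i)–(iii) is inherited by smaller parameters. By Lemma 5, $m_{h'}=0$ for all $h'$. So by (14) and Lemma 6(a), $h'\mapsto V_{h'}(t)$ is decreasing on $(-\infty,h]$ for each $t\in(0,M)$. Letting $t\to0$ gives $\tau(h')\ge\tau(h)>0$ for $h'\le h$. Then (14) at $r=L$ gives $\tau'<0$ on $(-\infty,h)$, and (4) follows.

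We now prove the claim. In cases (i) and (ii) we show that $\zeta>0$ on $(0,L)$, which suffices by (13).

*Case (i).* Suppose $\kappa\le0$. As long as $\zeta>0$, (13) gives $I>0$ and $\zeta'\ge0$. So $\zeta\ge1$.

Suppose $\kappa>0$. Then (i) forces $h\le0$, and $H$ is decreasing, so $H\le0$. Put
$$B=\rho^{3(n-1)}v^2\,(\rho^{1-n}\zeta)'=-\kappa\rho^{n-1}I-(n-1)H\Phi^2\zeta .$$
Then $B(0)=0$, and (13) gives $B'=-2(n-1)H\Phi\Phi'\zeta$. This is nonnegative as long as $\zeta>0$. So $\rho^{1-n}\zeta$ is nondecreasing, and $\zeta$ stays positive.

*Case (ii).* The function $Y=v\zeta=v-\kappa Z$ satisfies $\mathcal LY=0$, $Y(0)=0$ and $Y'(0)=f(M)>0$. Moreover,
$$\big(\rho^{n-1}(Y'U-YU')\big)'=\rho^{n-1}\,Y\,\big(f(U)-Uf'(U)\big).$$
So $Y/U$ is increasing as long as $Y>0$. Hence $Y>0$ on $(0,L)$.

*Case (iii).* With $q=f(U)/v$, put
$$\lambda=\frac{q-nH}{v},\qquad \mu=f'(U)-nk+\frac{n+2}{n}\,q\,(q-nH).$$
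We have $q'=-f'(U)-q^2+(n-1)Hq$. It follows that
$$v\lambda'=-(f'-nk)-(q-nH)\big(2q-(n-2)H\big)=-\mu-\frac{n-2}{n}v^2\lambda^2 .$$
Let $\gamma=(f'-nk)/f$. Hypothesis (iii) says exactly that $\gamma'+\frac{n-2}{n+2}\gamma^2\le0$. The function $\nu=\mu/f(U)=\gamma(U)+\frac{n+2}{n}\lambda$ therefore satisfies
$$\nu'=-v\Big(\gamma'+\frac{n-2}{n+2}(\nu-\gamma)^2\Big)-\frac{n+2}{n}q\nu\ \ge\ c(r)\,\nu,$$
with $c$ continuous on $(0,L)$. Since $\nu\to+\infty$ as $r\downarrow0$, we get $\mu>0$ on $(0,L)$.

Now put $I_0=\rho^{n-1}(v/\rho)^{2(n-1)/n}$ and $b=\frac2nq-H$, so that $I_0'=(n-1)bI_0$. Let $K=I_0(\zeta-bI/N)$. Using (13) and $N'/N=2q-(n+1)H$, we find
$$\Big(\frac I{I_0}\Big)'=\frac{(n-1)NK}{I_0^2},$$
$$K'=-\frac{I_0I}{N}\Big(b'+2b\big(H-\tfrac qn\big)+k+H^2\Big)=\frac2n\,\mu\,\frac{I_0I}{N}.$$
As $r\downarrow0$, we have $I\sim\frac{n-1}3f(M)^2r^3$ and $bI/N\to\frac{2(n-1)}{3n}<1$. So $I$ and $K$ are positive for small $r$. Since $\mu\ge0$, both $I/I_0$ and $K$ then remain positive and nondecreasing. Finally, $I_0(L)>0$ if $\tau(h)>0$. This proves the claim. ∎

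## 6. Proof of Theorem 4

In both parts $f>0$ on $[0,M]$, so $\tau(h)>0$ for every $h$, by Lemma 5. We write $\tau_M$ to show the dependence on $M$. A dot denotes $d/d\sigma$, where $\sigma=\log r$.

### Part (a)

If $0\le p\le\frac{n+2}{n-2}$, condition (iii) holds and Theorem 3 applies. Let $p>\frac{n+2}{n-2}$, and put $a=\frac2{p-1}$, so that $n-2-2a>0$.

We will find $M$ and $h\in(0,\infty)$ with $\tau_M(h)<\tau_M(\infty)$. The realization of this model in the proof of Theorem 2 is then the required annulus.

**Step 1: $\inf_{M\ge M_0}\tau_M(\infty)>0$ for every $M_0>0$.** Let $Y$ solve
$$Y''+\tfrac{n-1}rY'+Y^p=0,\qquad Y(0)=1,\quad Y'(0)=0 .$$
Put $x=r^aY$ and
$$E=\tfrac12\dot x^2-\tfrac12a(n-2-a)x^2+\frac{x^{p+1}}{p+1}.$$
Then $\dot E=-(n-2-2a)\dot x^2$, and $E\to0$ as $r\to0$. So $E$ is negative and nonincreasing. Hence $x$ never vanishes, and it has a positive lower bound on $[r_0,\infty)$ for each $r_0>0$.

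Integrating the equation gives
$$|Y'|\ge\tfrac1nrY^p=\tfrac1n\,x^{1/a}\,Y^{(p+1)/2}.$$
In particular, $Y$ decreases to $0$. By scaling, $\tau_M(\infty)$ is the value of $|Y'|/Y^{(p+1)/2}$ at the point where $Y=1/(1+M)$. This proves Step 1.

**Step 2: a profile with a critical point at a positive radius.** Since $p$ is supercritical, we can fix $\theta$ with $\frac{2n}{p+1}<\theta<n-2$. For $\delta>0$, let $X$ solve
$$X''+\tfrac{n-1}rX'+\delta X^p=0,\qquad X(1)=1,\quad X'(1)=-\theta .$$
The Pohozaev function
$$P=r^n\Big(\frac{X'^2}{2}+\frac{\delta X^{p+1}}{p+1}\Big)+\frac{n}{p+1}r^{n-1}XX'$$
satisfies $P'=\big(\frac n{p+1}-\frac{n-2}2\big)r^{n-1}X'^2\le0$ and $P(1)>0$.

Suppose that $X'$ has no zero to the left of $1$. Then $|X'|\le\theta r^{1-n}$ there, so $X$ exists on $(0,1]$. Integrating the equation gives $|X'|\ge\delta rX^p/n$, and hence $X\le Cr^{-a}$. By the mean value theorem, $|X'(r_j)|\le Cr_j^{-a-1}$ along some sequence $r_j\to0$. Then $P(r_j)=O(r_j^{n-2-2a})\to0$, which contradicts $P(r_j)\ge P(1)>0$.

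So $X'$ has a largest zero $R\in(0,1)$, and $X(R)>1$.

**Step 3: its boundary slope is small.** For $r\ge1$, as long as $X>0$,
$$\theta r^{1-n}\le-X'\le\theta r^{1-n}+\delta r/n .$$
Let $r_\delta=\delta^{-1/n}$. As $\delta\to0$ we have $\delta r_\delta^2\to0$. Therefore
$$\ell:=X(r_\delta)\to1-\frac\theta{n-2}\in(0,1),\qquad|X'(r_\delta)|=O(\delta^{1-1/n}).$$
Put $\beta=(\delta\ell^{p-1})^{1/2}$. The function $\ell^{-1}X(R+r/\beta)-1$ is the model $U_h$ with $h=1/(\beta R)$ and $M=X(R)/\ell-1$.

As $\delta\to0$, the maximum $M$ stays above a positive constant, while
$$\tau_M(h)=\frac{|X'(r_\delta)|}{\beta\ell}=O(\delta^{1/2-1/n})\to0 .$$
By Step 1, $\tau_M(h)<\tau_M(\infty)$ for small $\delta$. ∎

### Part (b)

We use the classical phase plane of the Gelfand equation [JL]. Let $Y_0$ and $Y_1$ solve $Y''+\frac{n-1}rY'+e^Y=0$, with $Y_i(i)=Y_i'(i)=0$. Each $Y_i$ is decreasing for $r>i$. For both, $x=Y+2\sigma$ solves
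$$\ddot x+(n-2)\dot x+e^x-2(n-2)=0 .$$
This is a damped oscillator in a coercive, strictly convex potential. So $(x,\dot x)\to(\log(2n-4),0)$, and $Y_i\to-\infty$. The linearization at the equilibrium has discriminant $(n-2)(n-10)<0$, so its eigenvalues are not real.

Near the equilibrium, use the coordinates
$$z=\big((2-\dot x)^2e^{-x},\,x\big)=\big(Y'^2e^{-Y},\,x\big)$$
and the time $s=-Y$, for which $ds/d\sigma=2-\dot x>0$. The system remains autonomous, and its linearization still has nonreal eigenvalues.

The difference $d(s)$ of the two trajectories solves $d'=A(s)d$, where $A(s)$ converges to that linearization. It never vanishes, since otherwise $Y_0\equiv Y_1$. A matrix with nonreal eigenvalues has no real eigenvector, so the angular velocity of $d$ is eventually bounded away from zero. Hence the first component of $d$ changes sign infinitely often.

We can therefore choose $0<s_1<M$ such that the slope of $Y_0$ exceeds that of $Y_1$ in absolute value at the level $-s_1$, while the two slopes agree at the level $-M$. Put $h=e^{M/2}$.

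The function $u(y)=M+Y_0(h|y|)$ solves (1) in a ball of $\mathbb R^n$, and $U_h(r)=M+Y_1(1+hr)$. We have $\alpha=\tau(h)$, but (3) fails on $\{u=M-s_1\}$. ∎

**Remark.** The proof of [EGM, Theorem A] rests on the assertion, in Appendix B of that paper, that $f'\ge nk$ implies $\mu\ge0$. Here $\mu$ is the function of Section 5. By the proof of Theorem 3, $\mu\ge0$ along all models would make every $h$ valid. So this assertion fails for the counterexamples above.

## 7. Geometric consequences

The distance, boundary curvature, area and volume estimates of [EGM] now hold for the model $h_*$ without admissibility or any bound on $f'$. Write $\rho,H,L$ for the data of this model, and $\Psi=U_{h_*}^{-1}\circ u$.

**Corollary 10.** *Consider any configuration.*

*(a) Every curve in $\mathcal U$ along which $u$ runs from $M$ to $0$ has length at least $L$.*

*(b) Let $y\in\partial\Omega\cap\overline{\mathcal U}$. Suppose that $\Omega$ and $u$ are $C^2$ up to the boundary near $y$, and that $|\nabla u(y)|=\alpha>0$. Then the normalized mean curvature of $\partial\Omega$ at $y$ (positive for Euclidean balls) is at most $H(L)$.*

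*(c) Suppose that $\Omega$ is bounded and $f\ge0$ on $[0,M]$. Let $\Sigma\subset\overline{\mathcal U}\cap\mathrm{Max}$ be a nonempty embedded $C^1$ hypersurface. Then $h_*<\infty$, and*
$$\mathcal H^{n-1}(\{\Psi=r\})\ge\rho(r)^{n-1}\,\mathcal H^{n-1}(\Sigma)\quad\text{for a.e. }r\in(0,L),$$
$$\operatorname{Vol}(\mathcal U)\ge\mathcal H^{n-1}(\Sigma)\int_0^L\rho^{n-1}\,dr .$$
*Equality in the volume bound implies the conclusion of Theorem 1(c).*

*Proof.* (a) This follows from $|\nabla\Psi|\le1$.

(b) At $y$ we have $w=1$, and $e=\nabla\Psi$ is the outer unit normal. Since $w\le1$, we get $\partial_ew\ge0$. By (8),
$$\operatorname{div}e=\Delta\Psi-\tfrac12\partial_ew\le(n-1)H(L).$$

(c) Theorem 1(d) gives $h_*<\infty$. By (8),
$$\operatorname{div}(\rho^{1-n}\nabla\Psi)=\rho^{1-n}q\,(1-w)\ge0 .$$
Test this with $\eta(\Psi)$, where $0\le\eta\in C_c^1(0,L)$, and use the coarea formula. It follows that
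$$a(r)=\rho(r)^{1-n}\int_{\{\Psi=r\}}|\nabla\Psi|\,d\mathcal H^{n-1}$$
agrees a.e. with a nondecreasing function.

On $\Sigma$, the Hessian of $u$ vanishes in tangent directions and has normal eigenvalue $-f(M)$. As in the case $j=1$ of Section 4, near each point of $\Sigma$ we have $\mathrm{Max}=\Sigma$, and at least one side of $\Sigma$ lies in $\mathcal U$.

On that side, let $d$ be the distance to $\Sigma$. Taylor's formula gives $M-u\sim\frac12f(M)d^2$ and $|\nabla u|\sim f(M)d$, locally uniformly as $d\to0$. Hence $\Psi\sim d$ and $w\to1$. Therefore
$$\liminf_{r\downarrow0}\frac1r\int_0^ra=\liminf_{r\downarrow0}\frac1r\int_{\mathcal U\cap\{\Psi<r\}}\rho^{1-n}w\ \ge\ \mathcal H^{n-1}(\Sigma).$$
So $a\ge\mathcal H^{n-1}(\Sigma)$ a.e., which gives the area bound. Finally,
$$\operatorname{Vol}(\mathcal U)\ge\int_{\mathcal U}w=\int_0^La\,\rho^{n-1}\,dr,$$
and equality forces $w\equiv1$. ∎

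The case $\alpha=0$ extends the eigenfunction comparison of [K, BQ] to every nonlinearity. Unlike [AX, §5], it does not assume that a family of barriers exists.

**Corollary 11.** *Let $\mathcal M$ be closed, and let $u$ be a nonconstant solution of $\Delta u+f(u)=0$. Translate $u$ and $f$ so that $\min u=0$, and let $M=\max u$. Then there is $h\in(-\infty,\infty]$ such that $U_h$ decreases from $M$ to $0$ on $[0,L_h]$, has zero derivative at both ends, and*
$$|\nabla u|\le V_h(u)\ \text{ on }\mathcal M,\qquad L_h\le\operatorname{diam}\mathcal M .$$

*Proof.* Take a shortest geodesic from $\{u=M\}$ to $\{u=0\}$. Its interior lies in a component $\mathcal U$ of $D=\{0<u<M\}$. Together with the component of $\{u>0\}$ that contains it, $\mathcal U$ forms a configuration with $\alpha=0$.

Take $h=h_*$. Theorem 1(a) gives $m_h=0$ and $\tau(h)=0$. Corollary 10(a) gives the bound on $L_h$. Proposition 9 applies on all of $D$ for each $h_1<h_*$, and we let $h_1\uparrow h_*$. Outside $D$ the gradient vanishes. ∎
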